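\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\uh}{\upharpoonright}

\begin{document}
\title{On the range of relativized Chaitin's $\Omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every universal prefix-free oracle machine $U$, the operator $x\mapsto\Omega_U^x$ attains its supremum, and in fact has a maximum on every nonempty $\Pi^0_1$ class. We also show that every such operator maps some $\Pi^0_1$ class onto a complete analytic set. Consequently, there is a universal machine whose relativized halting probabilities do not form a Borel set. This answers questions raised by Downey, Hirschfeldt, Miller and Nies in 2005.
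\end{abstract}
\maketitle

\section{Introduction}

A prefix-free oracle machine $U$ is {\em universal} if for every prefix-free oracle machine $N$ there is a string $\rho_N$ such that $U^x(\rho_N\tau)\simeq N^x(\tau)$ for all $x\in2^\omega$ and all strings $\tau$. Such a machine determines an {\em Omega operator}
$$\Omega_U:x\mapsto\Omega_U^x=\sum_{U^x(\tau)\downarrow}2^{-|\tau|}.$$
For $P\subseteq 2^\omega$ we write $\Omega_U[P]=\{\Omega_U^x\mid x\in P\}$. The {\em range} of the operator is $\Omega_U[2^\omega]$.

Downey, Hirschfeldt, Miller and Nies began the study of these operators and left the following open (see also \cite[Chapter 15]{DH10}).

\begin{question}[Downey, Hirschfeldt, Miller and Nies \cite{DHMN}]\label{question: main}\
\begin{enumerate}
\item Must an Omega operator attain the supremum of its range?
\item Must the range be closed? If not, must it be arithmetical, or at least Borel?
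\end{enumerate}
\end{question}

An Omega operator is lower semicontinuous but not continuous. So compactness yields a minimum but says nothing about a maximum, and the definition only shows that the range is $\Sigma^1_1$. Two other ways of turning $\Omega$ into a function do not meet this difficulty. The function studied by H\"olzl, Merkle, Miller, Stephan and Yu \cite{HMMSY} is continuous, and so has compact range. Becher, Figueira, Grigorieff and Miller \cite{BFGM} proved that, if one varies the set of accepted outputs instead of the oracle, then the resulting probabilities form a finite union of closed intervals.

We answer the first part of Question \ref{question: main} positively and the second part negatively, even for Borel sets.

The remainder of this section fixes notation and lists the known facts that we need. In Section \ref{section: max}, we show that every Omega operator has a maximum on every nonempty $\Pi^0_1$ class. In Section \ref{section: coding}, we code an arbitrary $\Sigma^1_1$ set, on a set of positive measure, into the image of a $\Pi^0_1$ class. In Section \ref{section: range}, we use the coding to obtain an Omega operator whose range is complete analytic.

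\subsection{Descriptive set theory}

We follow \cite{Kechris}. For finite or infinite sequences, $\preceq$ is the initial segment relation and $\prec$ is its strict version. For $\sigma\in 2^{<\omega}$, let $[\sigma]=\{x\in2^\omega\mid\sigma\prec x\}$. The number with binary expansion $y$ is $0.y$. We write $\mu$ for the uniform measure on $2^\omega$ and $\lambda$ for Lebesgue measure on $\mathbb R$.

An analytic set is {\em complete analytic} if every analytic subset of $2^\omega$ is a continuous preimage of it. Such a set is not Borel. The symbols $\Pi^0_1$ and $\Sigma^1_1$ are always lightface. The set of codes of ill-founded trees on $\omega$ is $\Sigma^1_1$ and complete analytic.

\begin{theorem}[Lebesgue density theorem]\label{theorem: density}
If $E\subseteq2^\omega$ is measurable, then $\lim_m2^m\mu(E\cap[y\uh m])=1$ for almost every $y\in E$.
\end{theorem}

\subsection{Recursion theory}

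We follow \cite{Sacks90}. Given a tree $T$ on $2\times\omega$ and $y\in2^\omega$, let
$$T(y)=\{t\in\omega^{<\omega}\mid(y\uh|t|,t)\in T\}.$$
Trees on $2\times\omega$ are taken to be nonempty, and a path is always infinite. A set $S\subseteq2^\omega$ is $\Sigma^1_1$ if and only if $S=\{y\mid T(y)\mbox{ has a path}\}$ for some recursive $T$.

\begin{theorem}[Kleene, see \cite{Sacks90}]\label{theorem: kleene}
Some recursive tree on $\omega$ has a path but no hyperarithmetic path.
\end{theorem}

\subsection{Algorithmic randomness theory}

We follow \cite{DH10}. For a finite string $\sigma$, the notation $U^\sigma(\tau)\downarrow$ means that $|\tau|\leq|\sigma|$ and the computation halts within $|\sigma|$ steps, querying only bits of $\sigma$. The set of such $\tau$ is finite, can be computed from $\sigma$, and grows when $\sigma$ is extended.

The results closest to ours are the following.

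\begin{theorem}[Downey, Hirschfeldt, Miller and Nies \cite{DHMN}]\label{theorem: dhmn}
Let $U$ be universal.
\begin{enumerate}
\item $\Omega_U$ has a minimum on every nonempty $\Pi^0_1$ class.
\item The range of $\Omega_U$ has positive measure.
\item $\Omega_U$ is continuous exactly at the $1$-generic reals, and it can attain its supremum only at such a real.
\end{enumerate}
\end{theorem}

Both of our constructions increase the halting probability of $U$ through a machine that $U$ simulates. This standard device is used, for example, by Ku\v cera and Slaman \cite{KS01} and in \cite{DHMN}. We also need the effective regularity of the measure.

\begin{theorem}[Kurtz and Kautz, see {\cite[Section 6.8]{DH10}}]\label{theorem: regularity}
Every arithmetical subset of $2^\omega$ of positive measure contains a set of positive measure which is the set of paths through an arithmetical binary tree.
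\end{theorem}

\section{A maximum principle and its application}\label{section: max}

A lower semicontinuous function can miss its supremum because, along a convergent sequence of oracles, a fixed amount of weight appears later and later. We rule this out by giving a bonus to finitely many strings on which the weight has already appeared.

\begin{theorem}\label{theorem: max}
Let $U$ be universal, let $P$ be a nonempty $\Pi^0_1$ class, and let $\alpha=\sup\Omega_U[P]$. If $x_n\in P$, $x_n\to x$ and $\Omega_U^{x_n}\to\alpha$, then $\Omega_U^x=\alpha$. So $\Omega_U$ has a maximum on $P$.
\end{theorem}

\begin{proof}
Fix a recursive prefix-free coding $\langle\rho,a\rangle\in2^{<\omega}$ of the pairs consisting of a string $\rho$ and a rational $a\geq0$. Given such a pair, put
$$\pi=\rho\langle\rho,a\rangle,\qquad\delta=2^{-|\pi|},\qquad a_j=a+j\delta/2\quad(j\in\omega),$$
and
$$g(\sigma)=\sum\{2^{-|\tau|}\mid\tau\neq\pi\wedge U^\sigma(\tau)\downarrow\},\qquad g(y)=\lim_ng(y\uh n).$$
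Order the strings first by length and then lexicographically. Let $D$ be the set of strings $\sigma$ such that, for some $j$,
\begin{itemize}
\item $g(\sigma)>a_j$; and
\item every earlier string $\sigma'$ with $g(\sigma')>a_j$ satisfies $[\sigma']\cap P=\emptyset$.
\end{itemize}
The relation $[\sigma']\cap P=\emptyset$ is r.e., so $D$ is r.e.\ uniformly in $(\rho,a)$. Hence there is a prefix-free oracle machine $N$ such that $N^y(\langle\rho,a\rangle)$ halts if and only if $y$ has an initial segment in the set $D$ belonging to $(\rho,a)$.

Now take $\rho=\rho_N$ and any rational $a$ with $0\leq a<\alpha$. Then
$$\Omega_U^y=\begin{cases}g(y)+\delta,&\mbox{if $y$ has an initial segment in $D$};\\ g(y),&\mbox{otherwise.}\end{cases}$$
Let $\sigma_j$ be the first string, if any, with $g(\sigma_j)>a_j$ and $[\sigma_j]\cap P\neq\emptyset$. The strings $\sigma_j$ are exactly the members of $D$ that have an extension in $P$. There are finitely many of them, since $g\leq1$.

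We claim that every $y\in P$ with $\Omega_U^y>\max\{a,\alpha-\delta/2\}$ extends some $\sigma_j$. Otherwise $\Omega_U^y=g(y)$, and there is a $j$ with $a_j<g(y)\leq a_{j+1}$. A long enough initial segment of $y$ shows that $\sigma_j$ exists. Any $z\in P\cap[\sigma_j]$ then satisfies
$$\Omega_U^z>a_j+\delta=a_{j+1}+\delta/2\geq\Omega_U^y+\delta/2>\alpha,$$
which is impossible.

By the claim, all but finitely many $x_n$ lie in the clopen set $\bigcup_j[\sigma_j]$. So $x$ lies in it too, and therefore $\Omega_U^x>a$. Since $a<\alpha$ was arbitrary and $x\in P$, we get $\Omega_U^x=\alpha$. A sequence as in the statement exists because $P$ is compact.
\end{proof}

The case $P=2^\omega$ answers the first part of Question \ref{question: main}.

\begin{corollary}
Let $U$ be universal.
\begin{enumerate}
\item The range of $\Omega_U$ has a largest element, which is left-r.e. The oracles attaining it form a nonempty closed set of $1$-generic reals.
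\item For every rational $a$, the set $\Omega_U[2^\omega]\cap[0,a]$ is empty or has a largest element.
\end{enumerate}
\end{corollary}

\begin{proof}
The supremum of the range is $\sup_\sigma\sum_{U^\sigma(\tau)\downarrow}2^{-|\tau|}$, which is left-r.e. The rest of (1) follows from Theorem \ref{theorem: max} and Theorem \ref{theorem: dhmn}(3). For (2), apply Theorem \ref{theorem: max} to the $\Pi^0_1$ class $\{x\mid\Omega_U^x\leq a\}$.
\end{proof}

\section{Coding a $\Sigma^1_1$ set by halting probabilities}\label{section: coding}

This section is devoted to the following theorem.

\begin{theorem}\label{theorem: coding}
Let $U$ be universal and let $T$ be a recursive tree on $2\times\omega$. There are a $\Pi^0_1$ class $P$, an arithmetical set $G\subseteq2^\omega$ with $\mu(G)>0$, and a map $\theta(y)=a+b\cdot0.y$ with rational $a$ and $b>0$, such that for every $y\in G$:
\begin{enumerate}
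\item if $T(y)$ has a path, then $\theta(y)\in\Omega_U[P]$;
\item if $x\in P$ and $\Omega_U^x=\theta(y)$, then $T(y)$ has a path arithmetical in $x$.
\end{enumerate}
\end{theorem}

The oracles in $P$ raise their own halting probability by moving through small intervals from left to right. To go on forever, they must supply bounds for a path through $T(y)$. This will give (2). The obstacle to (1) is that the rest of $U$ also reads the oracle, and may carry the probability past the target. We therefore visit all the intervals to the left of the target, and in each of them make $U$ spend almost as much as it ever would there. An averaging argument then shows that $U$ cannot spoil all targets.

\medskip

A {\em node} is a finite sequence $\nu=(\eta_1,\dots,\eta_k)$ of binary strings, where $k\geq0$ and $\eta_0\prec\eta_1\prec\dots\prec\eta_k$. Here $\eta_0$ always denotes the empty string. Note that $|\eta_k|\geq k$. The node is {\em admissible} if there is some $t\in\omega^k$ such that
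$$(\eta_k\uh k,t)\in T\quad\mbox{and}\quad t(i)\leq|\eta_{i+1}|\mbox{ for all }i<k.$$
Admissibility is decidable, holds for the empty node, and passes to initial segments of a node.

A {\em command} is a pair $(d,\nu)$, where $d\geq0$ is a dyadic rational and $\nu$ is a node. Fix a recursive bijection between commands and natural numbers. A finite or infinite sequence $p$ of commands with numbers $n_1,n_2,\dots$ is coded by
$$\bar p=0^{n_1}10^{n_2}1\cdots.$$
Let $N$ be the following machine. It reads commands $(d_1,\nu_1),(d_2,\nu_2),\dots$ from its oracle. After reading the $i$-th one, provided that $d_1+\dots+d_i\leq1$, it halts on a finite set of strings whose dyadic intervals partition $[d_1+\dots+d_{i-1},\,d_1+\dots+d_i)$. This machine is prefix-free. Put $c=2^{-|\rho_N|}$. For a finite sequence $p=((d_1,\nu_1),\dots,(d_n,\nu_n))$, define
\begin{align*}
u(p)&=c(d_1+\dots+d_n),\\
w(p)&=\sum\{2^{-|\tau|}\mid\rho_N\not\preceq\tau\wedge U^{\bar p}(\tau)\downarrow\},\\
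v(p)&=u(p)+w(p).
\end{align*}
These dyadic rationals are computable from $p$, and do not decrease when $p$ is extended. If $p$ is infinite and $u(p\uh n)\leq c$ for all $n$, then
\begin{equation}\label{eq: limit}
\Omega_U^{\bar p}=\lim_nv(p\uh n).
\end{equation}

Next we choose a starting point. Let $K=4/c$. The supremum of $w(p)-Ku(p)$ over all finite sequences $p$ lies in $[0,1]$. Fix $p_0$ at which this quantity exceeds the supremum minus $c/4$. Then $Ku(p_0)<1+c/4<2$, so $u(p_0)<c/2$. Moreover, for every finite $p$,
\begin{equation}\label{eq: start}
w(p)-w(p_0)<K(u(p)-u(p_0))+c/4.
\end{equation}
Define
$$\theta(y)=v(p_0)+\frac c2\cdot0.y,\qquad I_\eta=[\theta(\eta0^\omega),\theta(\eta1^\omega)).$$
The intervals $I_\eta$ with $|\eta|=m$ divide $I=[v(p_0),v(p_0)+c/2)$ into $2^m$ equal parts.

\begin{definition}
We define the {\em plays}, and the node of each play, inductively. The sequence $p_0$ is a play, and its node is empty. Let $p$ be a play with node $\nu=(\eta_1,\dots,\eta_k)$. A {\em move} from $p$ chooses a string $\eta$ and a node $\nu'$ in one of two ways.
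\begin{itemize}
\item {\em Down.} Here $\eta\succ\eta_k$ and $\nu'=(\eta_1,\dots,\eta_k,\eta)$. This is allowed only if $\nu$ is admissible and $v(p)\in I_{\eta_k}$.
\item {\em Right.} Here $\nu'=(\eta_1,\dots,\eta_{j-1},\eta)$ for some $1\leq j\leq k$, where $\eta\succ\eta_{j-1}$, $|\eta|=|\eta_j|$, and $\eta$ is lexicographically greater than $\eta_j$. There is no further condition.
\end{itemize}
Let $s=\max\{v(p),\min I_\eta\}$. The result of the move is the play $p'$, with node $\nu'$, obtained by appending the command $((s-v(p))/c,\nu')$ to $p$. The move {\em skips} the interval $[v(p),s)$ and {\em blocks} the interval $[s,v(p'))$.
\end{definition}

The skipped interval has length $u(p')-u(p)$, and the blocked one has length $w(p')-w(p)$. For a play $p$ with node $(\eta_1,\dots,\eta_k)$, write $\eta_p=\eta_k$ and $I_p=I_{\eta_k}$. Let $B(p)$ be the union of the intervals blocked on the way from $p_0$ to $p$.

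The skipped and blocked intervals partition $[v(p_0),v(p))$. No move decreases $\min I_p$, so all the skipped intervals lie in $[v(p_0),\min I_p)\subseteq I$. It follows that every play $p$ satisfies
\begin{equation}\label{eq: basic}
u(p)<c,\qquad\min I_p\leq v(p),\qquad[\min I_p,v(p))\subseteq B(p).
\end{equation}

The set of plays is recursive. So
$$P=\{x\succ\bar p_0\mid\mbox{every finite }p\succeq p_0\mbox{ with }\bar p\prec x\mbox{ is a play}\}$$
is a $\Pi^0_1$ class. A member of $P$ either is eventually zero or codes an {\em infinite play}, that is, the union of a strictly increasing sequence of plays. By \eqref{eq: basic}, equation \eqref{eq: limit} applies to every infinite play.

\begin{lemma}\label{lemma: necessity}
If $x$ codes an infinite play, then $\Omega_U^x=\theta(y)$ for some $y$ such that $T(y)$ has a path arithmetical in $x$.
\end{lemma}

\begin{proof}
We first show, by induction on $k$, that from some point on all the nodes of the play begin with the same $k$ entries. Suppose that this holds for $k$. After that point there is no right move with $j\leq k$, so every move produces a node of length greater than $k$. The $(k+1)$-st entry can then change only by a right move with $j=k+1$. Such a move preserves the length of the entry and increases it lexicographically, so it happens finitely often. This completes the induction.

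Let $\eta_1\prec\eta_2\prec\cdots$ be the limiting entries, and let $y$ be their union. The sequence of these entries is recursive in $x'$. Only down moves increase the length of a node, so there are infinitely many of them. Thus, for each $k$, at arbitrarily late times a down move is made from a node beginning with $(\eta_1,\dots,\eta_k)$. Hence $(\eta_1,\dots,\eta_k)$ is admissible, and at these times the value of $v$ lies in $I_{\eta_k}$. By \eqref{eq: limit}, $\Omega_U^x=\theta(y)$. By admissibility, the finitely branching tree
$$\{t\in T(y)\mid\forall i<|t|\ (t(i)\leq|\eta_{i+1}|)\}$$
is infinite. It has a path by K\"onig's lemma, and its leftmost path is arithmetical in $x$.
\end{proof}

We now turn to the construction of infinite plays with a prescribed limit. Let $p$ be a play with node $\nu$. A {\em continuation} of $p$ is a play $q\succeq p$ such that every node visited from $p$ to $q$ has $\nu$ as an initial segment. The {\em load} of $p$ is
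$$M(p)=\sup\left\{\frac{\lambda(B(q)\cap I_p)}{\lambda(I_p)}\ \middle|\ q\mbox{ is a continuation of }p\right\}.$$
Since $p$ is a continuation of itself, \eqref{eq: basic} gives
\begin{equation}\label{eq: inside}
M(p)<1\implies v(p)\in I_p.
\end{equation}
Call $p$ {\em live} if its node is admissible and $M(p)<1$. By \eqref{eq: inside}, every down move from a live play is allowed.

\begin{lemma}\label{lemma: root}
The play $p_0$ is live.
\end{lemma}

\begin{proof}
Its node is admissible. Let $q$ be a play and let $\beta=\lambda(B(q)\cap I)$. The skipped intervals lie in $I\setminus B(q)$, so $u(q)-u(p_0)\leq c/2-\beta$. By \eqref{eq: start},
$$\beta\leq w(q)-w(p_0)<K(c/2-\beta)+c/4.$$
Since $\lambda(I)=c/2$, we obtain $M(p_0)\leq(K+\frac12)/(K+1)<1$.
\end{proof}

\begin{lemma}\label{lemma: split}
Let $p$ be a live play with node $\nu$. To each string $\xi\succ\eta_p$ one can assign a continuation $p^\xi$ of $p$, with node $\nu^\frown\xi$, such that for every $m>|\eta_p|$,
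$$2^{|\eta_p|-m}\sum_{\xi\succ\eta_p,\ |\xi|=m}M(p^\xi)\leq M(p)+2^{-m}.$$
The map $(p,\xi)\mapsto p^\xi$ can be taken to be arithmetical.
\end{lemma}

\begin{proof}
Fix $m$, and list the extensions of $\eta_p$ of length $m$ in lexicographic order as $\xi_1,\dots,\xi_n$. Obtain $p^{\xi_1}$ from $p$ by a down move. Given $p^{\xi_i}$, let $q_i$ be its first continuation, in a fixed recursive listing of the plays, such that
$$\frac{\lambda(B(q_i)\cap I_{\xi_i})}{\lambda(I_{\xi_i})}>M(p^{\xi_i})-2^{-m}.$$
The node of $q_i$ begins with $\nu^\frown\xi_i$. So, if $i<n$, a right move from $q_i$ leads to the node $\nu^\frown\xi_{i+1}$. Let $p^{\xi_{i+1}}$ be the resulting play.

Now $q_n$ is a continuation of $p$, and $B(q_n)\supseteq B(q_i)$ for all $i$. The intervals $I_{\xi_i}$ divide $I_p$ into $n$ equal parts. Therefore
$$M(p)\geq\frac{\lambda(B(q_n)\cap I_p)}{\lambda(I_p)}\geq\frac1n\sum_{i=1}^nM(p^{\xi_i})-2^{-m}.$$
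The loads are uniformly left-r.e., so all the choices can be made recursively in $\emptyset''$.
\end{proof}

For a play $p$ and $y\in[\eta_p]$, define
$$L_p(y)=\begin{cases}\liminf_mM(p^{y\uh m}),&\mbox{if $p$ is live};\\ M(p),&\mbox{otherwise.}\end{cases}$$
By Lemma \ref{lemma: split} and Fatou's lemma, every play $p$ satisfies
\begin{equation}\label{eq: fatou}
\mu\{y\in[\eta_p]\mid L_p(y)\geq1\}\leq\int_{[\eta_p]}L_p\,d\mu\leq M(p)2^{-|\eta_p|}.
\end{equation}
Say that $p$ is {\em safe for $y$} if $y\in[\eta_p]$, $M(p)<1$ and $L_p(y)<1$.

\begin{lemma}\label{lemma: safe}
Let $p$ be live. For almost every $y$, if $p$ is safe for $y$, then $p^{y\uh m}$ is safe for $y$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Fix $n>|\eta_p|$. Let $E$ be the Borel set of those $y$ for which $p$ is safe but no $p^{y\uh m}$ with $m\geq n$ is safe. It suffices to show that $E$ is null.

Let $y\in E$, and choose $\gamma$ with $L_p(y)<\gamma<1$. There are infinitely many $m\geq n$ with $M(p^{y\uh m})<\gamma$. Take such an $m$ and put $q=p^{y\uh m}$. For every $z\in E\cap[y\uh m]$ we have $p^{z\uh m}=q$, so $q$ is not safe for $z$. Since $M(q)<1$, this means that $L_q(z)\geq1$. By \eqref{eq: fatou} applied to $q$,
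$$\mu(E\cap[y\uh m])\leq\gamma2^{-m}.$$
Thus $E$ has density one at none of its points, and it is null by Theorem \ref{theorem: density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: coding}]
We have already defined $P$ and $\theta$. Let $G$ be the set of all $y$ such that
\begin{itemize}
\item[(a)] $p_0$ is safe for $y$;
\item[(b)] whenever a live play $p$ is safe for $y$, so is $p^{y\uh m}$ for infinitely many $m$; and
\item[(c)] $y$ is not eventually constant, and $\theta(y)\neq\Omega_U^{\sigma0^\omega}$ for every string $\sigma$.
\end{itemize}
These conditions are arithmetical. By Lemma \ref{lemma: root} and \eqref{eq: fatou}, condition (a) holds on a set of measure at least $1-M(p_0)>0$. There are countably many plays, so (b) holds almost everywhere by Lemma \ref{lemma: safe}. Condition (c) excludes countably many reals. Hence $\mu(G)>0$.

For (1), let $y\in G$ and let $f$ be a path through $T(y)$. We construct plays $p_0\prec p_1\prec\cdots$, all safe for $y$, such that $p_k$ has node $(y\uh m_1,\dots,y\uh m_k)$ with $m_{i+1}\geq f(i)$ for all $i<k$. The play $p_0$ is safe by (a). Suppose that $p_k$ is given. Its node is admissible, as witnessed by $f\uh k$, so $p_k$ is live. By (b), we can choose $m_{k+1}>\max\{|\eta_{p_k}|,f(k)\}$ so that $p_{k+1}=p_k^{y\uh m_{k+1}}$ is safe for $y$.

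Let $x\in P$ code $\bigcup_kp_k$. By \eqref{eq: inside}, $v(p_k)\in I_{y\uh m_k}$ for all $k\geq1$. So $\Omega_U^x=\theta(y)$ by \eqref{eq: limit}.

For (2), suppose that $y\in G$, $x\in P$ and $\Omega_U^x=\theta(y)$. By (c), $x$ codes an infinite play, and $y$ is the only preimage of $\theta(y)$ under $\theta$. Now apply Lemma \ref{lemma: necessity}.
\end{proof}

\section{On the complexity of the range}\label{section: range}

In Theorem \ref{theorem: coding} the set $G$ depends on the tree. So we need a $\Sigma^1_1$ set that is complete inside every possible $G$.

\begin{lemma}\label{lemma: everywhere}
Let $C\subseteq2^\omega$ be $\Sigma^1_1$. There is a $\Sigma^1_1$ set $S\subseteq 2^\omega$ such that, for every arithmetical $G\subseteq2^\omega$ of positive measure, some continuous $h:2^\omega\to G$ satisfies $h^{-1}[S]=C$.
\end{lemma}

\begin{proof}
Recursively in $\emptyset^{(\omega+2)}$, list the arithmetical binary trees whose sets of paths have positive measure. Call these sets of paths $F_0,F_1,\dots$. We may do this so that the same oracle decides whether $\mu(F_e\cap[\sigma])>0$. By recursion on $e$, and then on $s\in2^{<\omega}$, choose strings $\sigma_{e,s}$ such that
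\begin{itemize}
\item $\mu(F_e\cap[\sigma_{e,s}])>0$ and $|\sigma_{e,s}|\geq2|s|$; and
\item $\sigma_{e,s0}$ and $\sigma_{e,s1}$ are incomparable extensions of $\sigma_{e,s}$.
\end{itemize}
Then $h_e(z)=\bigcup_n\sigma_{e,z\uh n}$ defines a continuous injection of $2^\omega$ into $F_e$. Its range is closed, and is null since it has measure at most $2^n2^{-2n}$ for every $n$. So, when we come to $e$, we can also require that $[\sigma_{e,\emptyset}]$ miss the ranges of all $h_i$ with $i<e$.

If we always make the first possible choice, then the family $(\sigma_{e,s})$ is recursive in $\emptyset^{(\omega+2)}$, and so is hyperarithmetic. Hence $S=\bigcup_eh_e[C]$ is $\Sigma^1_1$. The maps $h_e$ have disjoint ranges, so $h_e^{-1}[S]=C$ for every $e$. By Theorem \ref{theorem: regularity}, any $G$ as in the statement contains some $F_e$.
\end{proof}

\begin{theorem}\label{theorem: complete}
For every universal $U$, there is a $\Pi^0_1$ class $P$ such that $\Omega_U[P]$ is complete analytic.
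\end{theorem}

\begin{proof}
Let $C$ be a complete analytic $\Sigma^1_1$ set, and let $S$ be given by Lemma \ref{lemma: everywhere}. Apply Theorem \ref{theorem: coding} to a recursive tree for $S$ to obtain $P$, $G$ and $\theta$. Take a continuous $h:2^\omega\to G$ with $h^{-1}[S]=C$. For every $z\in2^\omega$,
$$z\in C\iff h(z)\in S\iff\theta(h(z))\in\Omega_U[P].$$
The map $\theta\circ h$ is continuous, and $\Omega_U[P]$ is analytic since $\Omega_U$ is Borel.
\end{proof}

To pass to the whole range, we move the values of the other oracles out of the way. Given a universal $U$ and a $\Pi^0_1$ class $P$, define a machine $V$ by letting $V^x(00\tau)\simeq U^x(\tau)$, and letting $V^x(1)$ halt if and only if $x\notin P$. It halts on no other input. Then $V$ is prefix-free and universal, and
\begin{equation}\label{eq: V}
\Omega_V^x=\begin{cases}\frac14\Omega_U^x,&\mbox{if }x\in P;\\[2pt] \frac14\Omega_U^x+\frac12,&\mbox{otherwise.}\end{cases}
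\end{equation}
This yields the answer to the second part of Question \ref{question: main}.

\begin{corollary}\label{corollary: range}
There is a universal prefix-free oracle machine $V$ such that the range of $\Omega_V$ is complete analytic. In particular, it is not closed, arithmetical or Borel.
\end{corollary}

\begin{proof}
Take $U$ and $P$ as in Theorem \ref{theorem: complete}, and form $V$. By \eqref{eq: V}, $\Omega_U[P]$ is the preimage of $\Omega_V[2^\omega]$ under the continuous map $r\mapsto\frac14\min\{r,\frac32\}$.
\end{proof}

The coding also shows that a simple value may require a complicated oracle.

\begin{corollary}
There are a universal $V$ and an arithmetical real $r$ in the range of $\Omega_V$ such that $r\neq\Omega_V^x$ for every hyperarithmetic $x$.
\end{corollary}

\begin{proof}
Let $T_0$ be the tree from Theorem \ref{theorem: kleene}, and let $T$ be the recursive tree with $T(y)=T_0$ for all $y$. Take any universal $U$, obtain $P$, $G$ and $\theta$ from Theorem \ref{theorem: coding}, and form $V$ as above. By Theorem \ref{theorem: regularity}, $G$ contains the leftmost path $y$ of an arithmetical tree. Then $r=\theta(y)/4$ is arithmetical and belongs to $\Omega_V[P]$. If $\Omega_V^x=r$, then $x\in P$ and $\Omega_U^x=\theta(y)$ by \eqref{eq: V}. So $T_0$ has a path arithmetical in $x$, and $x$ is not hyperarithmetic.
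\end{proof}

Theorems \ref{theorem: max} and \ref{theorem: complete} hold for every universal machine, whereas the machine in Corollary \ref{corollary: range} is specially chosen. We do not know whether this choice is necessary.

\begin{question}
Is there an Omega operator whose range is Borel, or even closed?
\end{question}

\end{document}
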